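\documentclass{elsarticle}
\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\fix}{\operatorname{\mathsf F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}

\title{Transcendence and natural boundaries\\ in algebraic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dynamical zeta function of an arbitrary compact group
automorphism is transcendental unless one of its powers is rational. For
solenoids, we show that the natural boundary known for finite sets of places
is present for almost every set of places, and that for finite sets it excludes
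every algebraic differential equation with coefficients meromorphic near a
boundary point.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that~$\theta$ is an automorphism of a compact group~$X$, and that each
iterate~$\theta^n$ has a finite number~$\fix_\theta(n)$ of fixed points. These
numbers are recorded by the dynamical zeta function and its logarithmic
derivative,
\[
\zeta_\theta(z)=\exp\sum_{n\ge1}\frac{\fix_\theta(n)}{n}z^n,
\qquad
F_\theta(z)=\frac{z\zeta_\theta'(z)}{\zeta_\theta(z)}
=\sum_{n\ge1}\fix_\theta(n)z^n.
\]
The question of when a zeta function is algebraic goes back to Artin and
Mazur~\cite{AM}. Ergodic toral automorphisms have rational zeta functions, but
Everest, Stangoe and Ward~\cite{ESW} found a natural boundary already on a
one-dimensional solenoid, and Ward~\cite{W98,W99} proved irrationality and
transcendence for typical members of some families of examples.

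Bell, Miles and Ward~\cite{BMW} proposed that~$\zeta_\theta$ should always be
rational or have its circle of convergence as a natural boundary. Their main
theorem~\cite[Th.~15]{BMW} establishes this for ergodic automorphisms of
solenoids (connected abelian groups of finite dimension) under two conditions:
a set~$S$ of places attached to~$\theta$ is finite, and no eigenvalue has
modulus one. Baril Boudreau, Holmes and Nguyen~\cite{BHN} removed the second
condition, and pointed out that no general method was available for
infinite~$S$. The analogues in positive characteristic due to Byszewski and
Cornelissen~\cite{BC}, to Bell, Gunn, Nguyen and Saunders~\cite{BGNS}, and to
Byszewski, Cornelissen and Houben~\cite{BCH} also rest on a periodic point
formula involving only finitely many primes. For infinite~$S$, the natural
boundaries in~\cite{BMW} concern one-dimensional solenoids for which the radius
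of convergence is~$1$ or the complement of~$S$ is very sparse.

Our principal result, Theorem~\ref{general}, is a dichotomy that requires no
hypothesis on~$X$ or~$\theta$: \emph{either some power of~$\zeta_\theta$ is
rational, or both~$\zeta_\theta$ and~$F_\theta$ are transcendental}. The power
cannot be dispensed with. This is a property of group automorphisms and not of
maps in general, as one sees from the map with~$\binom{2n}{n}$ points of
period~$n$ discussed in~\cite{BMW}.

For solenoids we obtain stronger conclusions. If~$S$ is finite
and~$\zeta_\theta$ is irrational, then~$\zeta_\theta$ satisfies no algebraic
differential equation with coefficients meromorphic near a point of its circle
of convergence (Theorem~\ref{differential}). An analytic continuation is an
equation of order zero and degree one, so this strengthens the conclusions
of~\cite[Th.~15]{BMW} and~\cite{BHN}. The same holds for a dense~$G_\delta$
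family of sets~$S$. Moreover, in every dimension and for any eigenvalues, the
circle of convergence is a natural boundary for almost every~$S$
(Theorem~\ref{random}).

The last of these results depends on a theorem of P{\'o}lya~\cite{Polya}.

\medskip{\noindent\bf P\'olya's Density Theorem.}
{\it Suppose that a power series has finite positive radius of convergence, and
that its coefficients vanish outside a set of density~$\Delta$. Then each closed
arc of the circle of convergence of angle greater than~$2\pi\Delta$ contains a
singular point.}\medskip

The general dichotomy uses a theorem of Grieve and Wang~\cite{GW}, which extends
work of Bugeaud, Corvaja and Zannier~\cite{BCZ} and of Levin~\cite{Levin}.
If~$\Gamma\subset\Qbar^\times$ is finitely generated and torsion-free, then the
exponential polynomials~$\sum_{\gamma\in\Gamma}R_\gamma(n)\gamma^n$ form a
unique factorization domain~$\Qbar[n][\Gamma]$. Absolute values are normalized
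throughout to satisfy the product formula.

\medskip{\noindent\bf Common Divisor Theorem.}
{\it Let~$f,g\in\Qbar[n][\Gamma]$ be coprime and defined over a number
field~$\K$ containing~$\Gamma$. Let~$\mathcal S$ be a finite set of places
of~$\K$, including the infinite ones, outside which the elements of~$\Gamma$ are
units and the coefficients of~$f$ and~$g$ are integral. Then
\[
\prod_{v\notin\mathcal S}\max\{|f(n)|_v,|g(n)|_v\}^{-1}=e^{{\rm o}(n)}.
\]}

Two questions are left open. We do not show that a transcendental zeta function
of a solenoid is differentially transcendental, or even non-holonomic, for
every~$S$. Nor do we describe the null set excluded in Theorem~\ref{random}.

\section{Finite-dimensional solenoids}

Fix number fields~$\K_1,\dots,\K_k$ and elements~$\xi_j\in\K_j^\times$ that are
not roots of unity. Let~$\mathcal V$ be the disjoint union over~$j$ of the sets
of finite places~$v$ of~$\K_j$ with~$|\xi_j|_v=1$, and write~$\xi_v=\xi_j$ for
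such a place. For~$T\subset\mathcal V$ put
\begin{equation}\label{formula}
f_T(n)=\prod_{v\in T}|\xi_v^n-1|_v^{-1},\qquad S=\mathcal V\setminus T.
\end{equation}
Miles~\cite[Th.~1.1]{Miles} shows that every ergodic automorphism of a solenoid
has periodic point counts of this form, and every choice of~$T$ occurs by the
construction of Chothi, Everest and Ward~\cite{CEW}. We write~$\zeta_T$
and~$F_T$ for the two associated functions. They have the same circle of
convergence, which is a natural boundary for both or for neither.

We use the following facts from~\cite{BMW}. The sequence~$f_{\mathcal V}$ is a
linear recurrence sequence with rational zeta function,
and~$1\le f_T\le f_{\mathcal V}$. Let~$p$ be the residue characteristic
of~$v\in\mathcal V$, and let~$m_v$ be the order of~$\xi_v$ in the residue field.
Then~$|\xi_v^n-1|_v^{-1}=1$ unless~$m_v\mid n$. When~$m_v\mid n$ this factor is
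at least~$2$, depends only on~$\ord_p(n)$, and is bounded by a polynomial
in~$n$. In particular, changing~$T$ at finitely many places does not alter the
radius of convergence.

Write~$\vartheta=z\,{\rm d}/{\rm d}z$, and let~$G$ be holomorphic on~$|z|<R$. A
\emph{boundary disc} is an open disc~$U$, not containing~$0$, with centre
on~$|z|=R$. An \emph{equation for~$G$ on~$U$} is a non-zero
polynomial~$E(z;Y_0,Y_1,\dots)$ in finitely many variables~$Y_i$, with
coefficients meromorphic on~$U$, such that
\[
E(z;G,\vartheta G,\vartheta^2G,\dots)=0\quad\mbox{on }U\cap\{|z|<R\}.
\]
The meromorphic functions on~$U\cap\{|z|<R\}$ that have an equation on~$U$ form
a field closed under differentiation. If~$G$ has no equation on any boundary
disc, we call the circle a \emph{differential boundary} for~$G$.

\begin{theorem}\label{differential}
If~$S$ is finite, then either~$S$ is empty and~$\zeta_T$ is rational, or the
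circle of convergence is a differential boundary for~$\zeta_T$ and~$F_T$.
\end{theorem}

A natural boundary need not be a differential boundary. For instance, a map with
one closed orbit of each length has zeta function~$\prod_{n\ge1}(1-z^n)^{-1}$,
which has a natural boundary but satisfies an algebraic differential equation
because of its relation to Dedekind's eta function.

To identify what is special about~$F_T$, let~$P$ be a finite set of primes, and
say that~$\sum g(n)z^n$ has \emph{type~$P$} if
\[
\sum_n g(n)\prod_{p\in P}(\omega_p^n-1)\,z^n
\]
is rational whenever each~$\omega_p$ is a root of unity of~$p$-power order. The
next lemma adapts Ostrowski's proof~\cite{Ostrowski} of H{\"o}lder's theorem on
the gamma function, with small rotations in place of translations.

\begin{lemma}\label{holder}
Let~$G$ be holomorphic on~$|z|<R$ and of type~$P$. If~$G$ has an equation on a
boundary disc~$U$, then~$G$ extends holomorphically to some boundary disc
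contained in~$U$.
\end{lemma}

\begin{proof}
We use induction on~$|P|$. If~$P$ is empty then~$G$ is rational, so
let~$p\in P$. Among all equations for~$G$ on all boundary discs~$V\subset U$,
choose~$E$ of least total degree~$d\ge1$ and, subject to this, with as few
monomials of degree~$d$ as possible. We may assume that one of these monomials
has coefficient~$1$. Let~$V'$ be concentric with~$V$ and of half the radius.

Let~$\omega$ be a root of unity of~$p$-power order, close enough to~$1$
that~$\omega V'\subset V$. The function~$G_\omega(z)=G(\omega z)-G(z)$ has
type~$P\setminus\{p\}$ and has an equation on~$V'$. By induction it extends
holomorphically to a boundary disc~$V''\subset V'$. The polynomial
\begin{equation}\label{difference}
E(\omega z;Y_0+G_\omega,Y_1+\vartheta G_\omega,\dots)-E(z;Y_0,Y_1,\dots)
\end{equation}
then has coefficients meromorphic on~$V''$ and vanishes
at~$(G,\vartheta G,\dots)$. It has degree at most~$d$ and fewer monomials of
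degree~$d$ than~$E$, so it is zero. By the identity theorem, its coefficients
vanish throughout~$V'\cap\{|z|<R\}$.

This holds for a sequence of roots of unity~$\omega\ne1$ tending to~$1$, and a
meromorphic function unchanged by such a sequence of rotations is constant. The
coefficients of~$E$ in degree~$d$ are therefore constant. A suitable partial
derivative of~$E$ of order~$d-1$ in the~$Y_i$ thus has the
form~$\sum_i c_iY_i+b(z)$, where the~$c_i$ are constants, not all zero, and~$b$
is meromorphic on~$V$. Taking the same derivative of~\eqref{difference} gives
\[
\sum_ic_i\vartheta^iG_\omega(z)+b(\omega z)-b(z)=0.
\]
Hence~$\sum_ic_i\vartheta^iG+b$ is unchanged by our rotations, and is constant.
This linear differential equation continues~$G$ to any boundary disc in~$V'$ on
which~$b$ has no pole.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{differential}]
Suppose that~$S$ is non-empty, and let~$P$ be the set of its residue
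characteristics. For any choice of the~$\omega_p$, the sequence
\[
\prod_{v\in S}|\xi_v^n-1|_v\prod_{p\in P}(\omega_p^n-1)
\]
is periodic, since the second product vanishes as soon as one of the
numbers~$\ord_p(n)$ is large. Multiplying by~$f_{\mathcal V}(n)$ shows
that~$F_T$ has type~$P$. By~\cite[Th.~15]{BMW} and its extension in~\cite{BHN},
the circle of convergence is a natural boundary for~$F_T$, so by
Lemma~\ref{holder} it is a differential boundary. An equation for~$\zeta_T$
would give one for~$F_T=\vartheta\zeta_T/\zeta_T$.
\qed\end{proof}

We now allow~$S$ to be infinite, and identify the space of sets~$T$
with~$\{0,1\}^{\mathcal V}$.

\begin{corollary}
For all~$T$ in a dense~$G_\delta$ set, the circle of convergence is a
differential boundary for~$\zeta_T$ and~$F_T$.
\end{corollary}

\begin{proof}
Let~$R$ be the radius of convergence of~$F_{\mathcal V}$. Each~$f_T(n)$ depends
on finitely many coordinates of~$T$ and is at most~$f_{\mathcal V}(n)$, so~$F_T$
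varies continuously with~$T$, locally uniformly on~$|z|<R$. Given a boundary
disc~$U$ and~$l\ge1$, consider those~$T$ for which~$F_T$ has an equation of
order and degree at most~$l$ whose coefficients are holomorphic and bounded
by~$l$ on~$U$, one of them taking the value~$1$ at the centre. This set is
closed by Montel's theorem. It is nowhere dense by Theorem~\ref{differential},
since the~$T$ with finite non-empty complement are dense. After shrinking the
disc and rescaling, any equation is of this kind with~$U$ drawn from a fixed
countable family. Baire's theorem gives a dense~$G_\delta$ set on which~$|z|=R$
is a differential boundary, and hence is also the circle of convergence.
\qed\end{proof}

For sets that are typical in the sense of measure, the radius of convergence is
the subject of a conjecture of Ward~\cite{W98}. The following argument does not
need its value.

\begin{theorem}\label{random}
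Let~$0<\rho<1$, and form~$T$ by including each place of~$\mathcal V$
independently with probability~$\rho$. Then almost surely the circle of
convergence of~$\zeta_T$ is a natural boundary.
\end{theorem}

\begin{proof}
Let~$R(T)\in(0,1]$ be the radius of convergence. Fix a closed interval~$I$ with
rational endpoints and length~$2\pi\delta$, where~$0<\delta<1$. Let~$\mathcal Z$
be the set of~$T$ for which~$F_T$ is regular at~$R(T)e^{it}$ for all~$t\in I$.
Membership means that the Taylor series at the points~$\frac12R(T)e^{it}$,
with~$t\in I\cap\mathbb Q$, have radii exceeding~$\frac12R(T)$ by a uniform
amount, so~$\mathcal Z$ is a Borel set. It suffices to prove
that~$\mathbb P(\mathcal Z)=0$.

By Schinzel's theorem on primitive divisors~\cite{Schinzel}, there
is~$\ell_0>1/\delta$ such that each prime~$\ell>\ell_0$ equals~$m_v$ for some
place~$v=v_\ell$. Let~$\tau_\ell$ be the involution that changes~$T$ at~$v_\ell$
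only. Suppose that~$T$ and~$T'=\tau_\ell T$ both lie in~$\mathcal Z$. The
series~$F_T-F_{T'}$ is supported on the multiples of~$\ell$ and is regular on
the arc given by~$I$. By P\'olya's Density Theorem its radius of convergence
exceeds~$R(T)$. Since
\[
|f_T(n)-f_{T'}(n)|\ge\tfrac12f_T(n)\quad\mbox{for }\ell\mid n,
\]
the same is true of~$\sum_{\ell\mid n}f_T(n)z^n$.

Given finitely many such primes~$\ell$, delete from~$F_T$ all terms whose index
is divisible by one of them. What remains has radius of convergence~$R(T)$ and
is still regular on the arc. A second application of the Density Theorem
gives~$\prod(1-1/\ell)\ge\delta$. Thus, for every~$T\in\mathcal Z$,
\[
\sum_{\ell>\ell_0,\ \tau_\ell T\in\mathcal Z}\frac1\ell\le\log\frac1\delta,
\]
and integrating over~$\mathcal Z$ shows that
\[
\sum_{\ell>\ell_0}\frac{\mathbb P(\mathcal Z\cap\tau_\ell\mathcal Z)}{\ell}
\le\log\frac1\delta.
\]
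The maps~$\tau_\ell$ distort~$\mathbb P$ by a uniformly bounded factor, and a
set depending on finitely many coordinates is invariant under~$\tau_\ell$ for
large~$\ell$. Approximating~$\mathcal Z$ by such sets
gives~$\mathbb P(\mathcal Z\cap\tau_\ell\mathcal Z)\to\mathbb P(\mathcal Z)$.
The sum of the reciprocals of the primes diverges,
so~$\mathbb P(\mathcal Z)=0$.
\qed\end{proof}

\section{Arbitrary compact groups}

In this section~$X$ need not be abelian, connected or finite-dimensional,
and~$\theta$ need not be ergodic.

\begin{theorem}\label{general}
Let~$\theta$ be an automorphism of a compact group with~$\fix_\theta(n)$ finite
for all~$n\ge1$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\zeta_\theta$ is algebraic over~$\mathbb Q(z)$;
\item[\rm(b)] $F_\theta$ is algebraic over~$\mathbb Q(z)$;
\item[\rm(c)] $F_\theta$ is rational;
\item[\rm(d)] $\zeta_\theta^k$ is rational for some integer~$k\ge1$.
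\end{enumerate}
\end{theorem}

The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are clear. Periodic point
counts satisfy the Gauss
congruences~$\sum_{d\mid n}\mu(n/d)\fix_\theta(d)\equiv0\pmod n$. By a theorem
of Minton~\cite{Minton} (see also~\cite{BHS}), a rational power series without
constant term whose coefficients satisfy these congruences is
a~$\mathbb Q$-linear combination of functions~$zg'(z)/g(z)$
with~$g\in\mathbb Z[z]$. This gives (c)$\Rightarrow$(d).

For (b)$\Rightarrow$(c) we use two properties of the counts. The fixed points
of~$\theta^n$ form a subgroup of those of~$\theta^{kn}$, and~$\theta^n$ permutes
the fixed points of~$\theta^{pn}$ in orbits of length~$1$ or~$p$ when~$p$ is
prime. It is therefore enough to prove the following.

\begin{theorem}\label{sequences}
Let~$(a(n))$ be a sequence of positive integers with
\[
a(n)\mid a(kn)\quad\mbox{and}\quad a(pn)\equiv a(n)\pmod p
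\]
for all~$n,k\ge1$ and all primes~$p$. If~$F(z)=\sum_{n\ge1}a(n)z^n$ is
algebraic, then it is rational.
\end{theorem}

Divisibility sequences already known to be linearly recurrent were characterized
by B\'ezivin, Peth{\H o} and van der Poorten~\cite{BPP}. Our plan is to extract
exponential polynomials from the singularities of~$F$, and to show by reduction
modulo primes that~$a(n)$ essentially divides each of them. Dividing~$a(n)$ by
their common factor leaves an algebraic series whose coefficients are so close
to being units that it must be rational. The division is related to the Hadamard
quotient problem for algebraic series studied by Dimitrov~\cite{Dimitrov}.

Let~$F$ be algebraic and as in Theorem~\ref{sequences}, with minimal
polynomial~$\Phi(z,Y)\in\mathbb Z[z,Y]$. Let~$\Sigma$ be the set of reciprocals
of the non-zero roots of the leading coefficient and the discriminant of~$\Phi$
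with respect to~$Y$, and let~$\Gamma\subset\Qbar^\times$ be the group generated
by~$\Sigma$. Write~$[\gamma]G(z)=G(\gamma z)$. The group
ring~$\mathcal A=\Qbar[\vartheta][\Gamma]$ acts on Laurent series, the
element~$u=\sum R_\gamma(\vartheta)[\gamma]$ multiplying the coefficient
of~$z^m$ by
\[
u(m)=\sum R_\gamma(m)\gamma^m.
\]
Let~$N$ be the~$\Qbar$-span of the series~$z^j\vartheta^i[\delta]F$
with~$j\in\mathbb Z$,~$i\ge0$ and~$\delta\in\Gamma$. This is
an~$\mathcal A$-module consisting of algebraic series.

Let~$\mathcal C$ be the quotient of the field of Puiseux series in~$z-1$
over~$\Qbar$ by the subspace~$\Qbar[[z-1]]$. Both~$z^{\pm1}$ and~$\vartheta$ act
on~$\mathcal C$. There is no~$\Qbar[\vartheta]$-torsion, because~$\vartheta$
lowers the least exponent outside~$\{0,1,2,\dots\}$ by exactly one. For each
embedding~$\iota$ over~$\Qbar(z)$ of the field of algebraic Laurent series into
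the Puiseux field, and each~$G\in N$, put
\[
s_\iota(G)=\sum_{\gamma\in\Qbar^\times}[\gamma]\otimes\iota\bigl(G(z/\gamma)\bigr),
\]
with the second factors taken in~$\mathcal C$. All roots of~$\Phi(z/\gamma,Y)$
lie in~$\Qbar[[z-1]]$ if~$\gamma\notin\Sigma$, so the sum is finite and involves
only~$\gamma\in\Gamma$. There are finitely many possibilities for~$s_\iota(F)$.
Choose~$\iota_1,\dots,\iota_t$ giving all of them, and combine the corresponding
maps into an~$\mathcal A$-linear map
\[
s:N\longrightarrow\Qbar[\Gamma]\otimes\mathcal C^t,
\qquad s(F)=\sum_{\gamma\in\Sigma}[\gamma]\otimes y_\gamma.
\]
Embeddings commute with~$\vartheta$, so
\begin{equation}\label{explicit}
s(z^j\vartheta^i[\delta]F)=
\sum_{\gamma\in\Sigma}(\delta\gamma)^{-j}[\delta\gamma]\otimes z^j\vartheta^iy_\gamma.
\end{equation}
The same formula shows that each~$s_\iota$ is determined by~$s_\iota(F)$. Thus
if~$s(G)=0$ then no branch of~$G$ has a pole or branch point in~$\Qbar^\times$.
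Such a function is a Laurent polynomial in a root of~$z$. As~$G$ is a Laurent
series in~$z$, it is a Laurent polynomial.

\begin{lemma}\label{decomposition}
There are elements~$w_1,\dots,w_r\in\mathcal C^t$ of the form~$z^jy_\gamma$ that
are linearly independent over~$\Qbar[\vartheta]$, a non-zero~$Q\in\Qbar[\vartheta]$,
series~$H_j=\sum h_j(m)z^m$ in~$N$, and elements~$u_j,e_{jl}\in\mathcal A$ with
each~$u_j$ supported on~$\Sigma$, such that
\begin{equation}\label{projection}
s(H_j)=\sum_le_{jl}w_l,\qquad Qu_l=\sum_ju_je_{jl},
\end{equation}
and, for all large~$m$,
\begin{equation}\label{expansion}
Q(m)^2a(m)=\sum_ju_j(m)h_j(m).
\end{equation}
\end{lemma}

\begin{proof}
Let~$W$ be the~$\Qbar(\vartheta)$-span of the elements~$z^jy_\gamma$
in~$\Qbar(\vartheta)\otimes_{\Qbar[\vartheta]}\mathcal C^t$. Being
algebraic,~$F$ satisfies a non-trivial linear differential
equation~$\sum_jP_j(\vartheta)z^jF=0$.
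Then~$\sum_jP_j(\vartheta)\gamma^{-j}z^jy_\gamma=0$, and multiplying by positive
and negative powers of~$z$ shows that~$W$ has finite dimension. Choose a
basis~$w_1,\dots,w_r$ from among the~$z^jy_\gamma$. It is also a basis
of~$M=\Qbar[\Gamma]\otimes W$ over the ring~$\mathcal E=\Qbar(\vartheta)[\Gamma]$.

We show that~$\mathcal Es(N)$ is a direct summand of~$M$, using a standard
argument from difference algebra. Let~$\sigma$ be the automorphism
of~$\mathcal E$ with~$\sigma\vartheta=\vartheta+1$
and~$\sigma[\gamma]=\gamma[\gamma]$. In a non-zero~$\sigma$-stable ideal, take a
non-zero element~$u=\sum R_\gamma[\gamma]$ with as few terms as possible,
normalized so that~$R_1=1$. Then~$\sigma u-u$ has fewer terms and must vanish.
Since~$\gamma R_\gamma(\vartheta+1)=R_\gamma(\vartheta)$ forces~$R_\gamma=0$
for~$\gamma\ne1$, we have~$u=1$. Thus the only~$\sigma$-stable ideals are~$0$
and~$\mathcal E$.

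The map~$[\gamma]\otimes y\mapsto\gamma[\gamma]\otimes z^{-1}y$ is
a~$\sigma$-semilinear bijection of~$M$ that sends~$s(G)$ to~$s(z^{-1}G)$. It
induces a semilinear bijection of~$M/\mathcal Es(N)$, so the Fitting ideals of
this finitely generated module are~$\sigma$-stable. Each is therefore~$0$
or~$\mathcal E$, which makes the module projective~\cite[Prop.~20.8]{Eisenbud}.
Hence there is an~$\mathcal E$-linear projection~$\pi$ of~$M$
onto~$\mathcal Es(N)$.

Choose~$Q$ to clear denominators, so that
\[
Qs(F)=\sum_ju_jw_j,\qquad Q\pi(w_j)=s(H_j)=\sum_le_{jl}w_l
\]
with~$u_j,e_{jl}\in\mathcal A$ and~$H_j\in N$. Applying~$Q\pi$ to the first
equation gives
\[
Q^2s(F)=\sum_ju_js(H_j).
\]
Comparing coordinates completes~\eqref{projection}.
Finally,~$Q^2F-\sum_j u_jH_j$ lies in the kernel of~$s$ and so is a Laurent
polynomial, which gives~\eqref{expansion}.
\qed\end{proof}

Let~$\K$ be a number field over which all these objects are defined, including
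the Puiseux series~$\iota_i(F(z/\gamma))$ for~$\gamma\in\Sigma$. By Eisenstein's
theorem, these series have integral coefficients at all but finitely many
places. For a finite place~$v$ of~$\K$, we write~$p$ for its residue
characteristic,~$\mathbb F$ for an algebraic closure of its residue field, and a
bar for reduction.

\begin{lemma}\label{core}
For all but finitely many places~$v$, if~$p\nmid n$ then
\[
|u_j(c)|_v\le|a(n)|_v
\]
for all~$j$ and every positive multiple~$c$ of~$n$.
\end{lemma}

\begin{proof}
We discard finitely many places as required, independently of~$n$ and~$c$. In
particular, we assume that~$p$ is large, that all the data are integral at~$v$,
that~$\overline Q\ne0$, and that the elements of~$\Sigma$ have distinct non-zero
reductions.

We begin by reducing the embeddings. Let~$y$ be a linear combination of the
series~$F(z/\gamma)$,~$\gamma\in\Sigma$, that generates the same field
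over~$\Qbar(z)$ as they do. By the Bertini--Noether theorem, the minimal
polynomial of~$y$ remains absolutely irreducible at all but finitely many
places. For each~$\iota=\iota_i$, the
assignment~$\overline y\mapsto\overline{\iota y}$ then defines an
embedding~$\overline\iota$ over~$\mathbb F(z)$ with
\[
\overline\iota\bigl(\overline F(z/\overline\gamma)\bigr)
=\overline{\iota\bigl(F(z/\gamma)\bigr)}\quad\mbox{for }\gamma\in\Sigma.
\]
Extend~$\overline\iota$ to the field generated by all
the~$\overline F(z/\omega)$,~$\omega\in\mathbb F^\times$, with values in an
algebraic closure of~$\mathbb F((z-1))$. We may assume that the leading
coefficient and discriminant of~$\Phi$ have non-zero reductions, whose non-zero
roots are among the~$1/\overline\gamma$. The extension is then separable,
so~$\overline\iota$ commutes with~$\vartheta$, and Hensel's lemma gives
\[
\overline\iota\bigl(\overline F(z/\omega)\bigr)\in\mathbb F[[z-1]]
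\quad\mbox{for }\omega\notin\overline\Sigma.
\]

Choose a multiple~$n'$ of~$n$, prime to~$p$, with~$\overline\gamma^{n'}=1$ for
all~$\gamma\in\Gamma$. For~$G$ in the field just described, let
\[
\overline s(G)=\Bigl(\sum_{\omega^{n'}=1}\omega^c\,
\overline\iota_i\bigl(G(z/\omega)\bigr)\Bigr)_{1\le i\le t}
\quad\mbox{modulo }\mathbb F[[z-1]]^t.
\]
If~$G$ is the reduction of~$z^j\vartheta^i[\delta]F$, then only the terms
with~$\omega=\overline\delta\overline\gamma$,~$\gamma\in\Sigma$, contribute. The
result is obtained from~\eqref{explicit} by reducing and replacing each group
element by the~$c$th power of its reduction. By linearity and~\eqref{projection},
\begin{equation}\label{reduced}
\overline s(\overline H_j)=\sum_lE_{jl}(\vartheta)\overline w_l,
\end{equation}
where the polynomial~$E_{jl}$ is obtained from~$e_{jl}$ in the same way.

Let~$\Pi=\{c+in':i\ge0\}$, and let~$\varpi$ be one of the numbers~$u_j(m)$,
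with~$m\in\Pi$ and~$1\le j\le r$, for which~$|\varpi|_v$ is greatest. Suppose for
a contradiction that~$|\varpi|_v>|a(n)|_v$. Let~$d$ exceed the degrees
in~$\vartheta$ of all the~$u_j$, and put~$D=d|\Sigma|$. The
sequences~$i\mapsto u_j(c+in')/\varpi$ are integral at~$v$ and satisfy the linear
recurrence with characteristic
polynomial~$\prod_{\gamma\in\Sigma}(x-\gamma^{n'})^d$, which reduces
to~$(x-1)^D$. Since~$p>D$ and~$p\nmid n'$, there are
polynomials~$P_j\in\mathbb F[x]$ of degree less than~$D$, not all zero, with
\[
\overline{u_j(m)/\varpi}=P_j(m)\quad\mbox{for }m\in\Pi.
\]
The progression~$\Pi$ meets every class modulo~$p$, and~$p$ exceeds all the
degrees involved, so~\eqref{projection} gives the polynomial identities
\begin{equation}\label{fixedvector}
\overline QP_l=\sum_jP_jE_{jl}.
\end{equation}

Now~$a(n)\mid a(m)$ for every~$m\in\Pi$. Dividing~\eqref{expansion} by~$\varpi$
therefore shows that~$\sum_jP_j(m)\overline h_j(m)=0$ for all large~$m\in\Pi$.
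In other words, if~$G=\sum_jP_j(\vartheta)\overline H_j$
then~$\sum_{\omega^{n'}=1}\omega^cG(z/\omega)$ is a Laurent polynomial.
Using~\eqref{reduced} and~\eqref{fixedvector}, we obtain
\[
0=\overline s(G)=\sum_l\overline Q(\vartheta)P_l(\vartheta)\overline w_l.
\]
However, the finitely many elements~$\vartheta^iw_l$ with~$i<D+\deg Q$ are
linearly independent over~$\Qbar$. Some minor formed from their Puiseux
coefficients is non-zero, so they remain independent at all but finitely many
places. This is the required contradiction.
\qed\end{proof}

The congruence in Theorem~\ref{sequences} is needed only to deal with primes
dividing~$n$. Let~$L$ be the order of the torsion subgroup of~$\Gamma$, so that
the group~$\Gamma^L$ of~$L$th powers is torsion-free.

\begin{lemma}\label{allplaces}
For each~$\delta>0$ there are a finite set~$\mathcal S$ of places of~$\K$ and a
set~$B\subset\mathbb N$ of upper density at most~$\delta$ such
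that~$|u_j(n)|_v\le|a(n)|_v$ for all~$j$, all~$v\notin\mathcal S$ and
all~$n\notin B$.
\end{lemma}

\begin{proof}
By~\eqref{expansion} and the positivity of~$a$, one of the exponential
polynomials~$u_j(Lm)$ is non-zero. Write it as~$\sum_\beta R_\beta(m)\beta^m$,
with distinct~$\beta\in\Gamma^L$.

Suppose that the inequality fails for some~$n$ at a place with~$p$ large.
Then~$p\mid a(n)$, and~$p\mid n$ by Lemma~\ref{core}. If~$n_0$ is the part of~$n$
prime to~$p$, then~$p\mid a(n_0)$ by the congruence. Lemma~\ref{core} gives
\[
\sum_\beta\overline R_\beta(n_0m)\overline\beta^{\,n_0m}=0
\quad\mbox{for all }m\ge1.
\]
The class of~$m$ modulo~$p$ may be chosen independently of its classes modulo
the orders of the~$\overline\beta$. If the~$\overline\beta^{\,n_0}$ were
distinct, every~$\overline R_\beta$ would therefore vanish on~$\mathbb F_p$,
which is impossible for large~$p$. Thus~$n$ is divisible by~$pq$, where~$q$ is
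the order at~$v$ of one of the ratios~$\beta/\beta'\ne1$.

The number~$(\beta/\beta')^q-1$ is non-zero, has logarithmic height~${\rm O}(q)$,
and vanishes modulo~$v$, so~$q\gg\log p$. The integers~$n$ at which the
inequality fails for some place with~$p>p_0$ consequently have upper
density~${\rm O}\bigl(\sum_{p>p_0}1/(p\log p)\bigr)$. This tends to zero
as~$p_0\to\infty$.
\qed\end{proof}

The remaining ingredient is a rationality criterion. Its final step, in which a
small integer is shown to vanish, is modelled on the classical proofs of the
P\'olya--Carlson theorem. We write~$|x|_{\mathcal S}=\prod_{v\in\mathcal S}|x|_v$.

\begin{lemma}\label{criterion}
Let~$H(z)=\sum h(m)z^m\in\K[[z]]$ be algebraic. Suppose that for each~$\delta>0$
there is a finite set~$\mathcal S$ of places, including the infinite ones, such
that the~$h(m)$ are~$\mathcal S$-integers
and~$|h(m)|_{\mathcal S}\le e^{{\rm o}(m)}$ as~$m\to\infty$ outside a set of
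upper density at most~$\delta$. Then~$H$ is rational.
\end{lemma}

\begin{proof}
The coefficients satisfy a recurrence
\begin{equation}\label{recurrence}
\sum_{i=0}^rp_i(m)h(m+i)=0
\end{equation}
for large~$m$, with~$p_i\in\K[x]$ and~$p_r\ne0$. We use induction on the least
possible~$r$. If~$r=0$ then~$H$ is a polynomial, so let~$r\ge1$.

Suppose that for some~$d\ge1$ the sequences~$h(m+ld)$,~$0\le l<r$, considered
for large~$m$, are linearly dependent over~$\K(m)$. Each
sequence~$m\mapsto h(c+dm)$ then satisfies a recurrence of order less than~$r$,
and inherits the hypotheses of the lemma, so the result follows by induction.
We may therefore assume that for every~$d$ these~$r$ sequences span all the
shifts of~$h$ over~$\K(m)$.

Take~$\mathcal S$ corresponding to~$\delta=\frac12$, and
put~$\mu_v(m)=\max_{0\le i<r}|h(m+i)|_v$. For fixed~$v$ and~$d$ we have
\[
\max_{0\le l<r}\mu_v(m+ld)\le m^{{\rm O}(1)}\max_{0\le l<r}|h(m+ld)|_v.
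\]
Hence the set of~$m$ with~$|h(m)|_v<e^{-\sqrt m}\mu_v(m)$ contains only finitely
many progressions of length~$r$ with any given difference. By the finite form of
Szemer\'edi's theorem~\cite{Szemeredi}, it has density zero. It follows that
\begin{equation}\label{small}
\prod_{v\in\mathcal S}\mu_v(m)\le e^{{\rm o}(m)}
\end{equation}
along an infinite sequence of integers~$m$.

Below,~$C$ denotes various constants depending only on~$H$ and~$\mathcal S$. We
claim that, for~$v\in\mathcal S$ and large~$m$,
\begin{equation}\label{window}
|h(m+i)|_v\le m^CC^i\mu_v(m)\quad\mbox{for }0\le i\le m.
\end{equation}
For finite~$v$ this follows by iterating~\eqref{recurrence}, once we know that
\[
|p_r(m)p_r(m+1)\cdots p_r(m+i-1)|_v\ge m^{-C}C^{-i}.
\]
To check this bound, let~$\alpha$ be a root of~$p_r$, and let~$m^*$ be the
integer in the range closest to~$\alpha$ at~$v$.
Then~$|m^*-\alpha|_v\ge m^{-C}$ by Liouville's inequality. The other integers~$n$
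satisfy~$|n-\alpha|_v\ge|n-m^*|_v$, and the product of these is at
least~$|i!|_v\ge C^{-i}$.

For infinite~$v$, embed~$\K$ in~$\mathbb C$ accordingly and let~$R$ be the radius
of convergence, which is finite since~$H$ is not a polynomial. Darboux's
method~\cite[Th.~D]{Flajolet} gives
\[
h(m)=R^{-m}m^\nu\Bigl(\sum_lc_l\omega_l^m+{\rm o}(1)\Bigr),
\]
where the sum is finite and non-empty, the~$c_l$ are non-zero, and the~$\omega_l$
are distinct and of modulus one. Put~$\lambda_v=\limsup|h(m)|_v^{1/m}$.
Then~$|h(m)|_v\le m^C\lambda_v^m$, while a Vandermonde determinant together
with~\eqref{recurrence} gives
\begin{equation}\label{lower}
\mu_v(m)\ge m^{-C}\lambda_v^m.
\end{equation}
This proves~\eqref{window}.

Fix an infinite place~$v_0$, and a polynomial~$\chi\in\mathbb Z[z]$ of
degree~$D$, with~$\chi(0)\ne0$, that vanishes at the singular points of~$H$ on
its circle of convergence~$|z|=R$ at~$v_0$. Write~$\chi^kH=\sum b_k(n)z^n$. For
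every~$A>0$ there is~$\eta\in(0,\frac1{2D})$ such that
\begin{equation}\label{gain}
|b_k(n)|_{v_0}\le n^Ce^{-Ak}\lambda_{v_0}^n
\quad\mbox{for }k\le\eta n\mbox{ and large }n.
\end{equation}
To see this, apply Cauchy's formula on the circle~$|z|=(1+\kappa)R$,
with~$\kappa$ small, indented by radial keyholes passing at distance~$1/n$ from
those singular points. On the keyholes~$|\chi|\le C\kappa$,~$|H|\le n^C$
and~$|z|^{-n}\le CR^{-n}$. The rest of the contour
contributes~${\rm O}_\kappa\bigl(C^k(1+\kappa)^{-n}R^{-n}\bigr)$. Choosing
first~$\kappa$ and then~$\eta$ small enough gives~\eqref{gain}.

Take a large~$m$ satisfying~\eqref{small}, let~$k=\lfloor\eta m\rfloor$, and
suppose that~$m+Dk\le n\le m+2Dk$. Using~\eqref{lower} and~\eqref{gain} at~$v_0$,
and~\eqref{window} at the other places of~$\mathcal S$, we find that
\[
|b_k(n)|_{\mathcal S}\le C^ke^{-Ak+{\rm o}(m)},
\]
where~$C$ does not depend on~$A$. If~$A$ was chosen large enough, this is less
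than~$1$. Since~$b_k(n)$ is an~$\mathcal S$-integer, it is zero.

Thus~$h$ agrees on~$[m,m+2Dk]$ with an exponential polynomial~$g$ of order at
most~$Dk$, having at most~$D$ distinct roots. The exponential
polynomial~$\sum_ip_i(n)g(n+i)$ has order at most~$Dk+C$ and vanishes
at~$2Dk-r+1$ consecutive integers, so it is zero. Hence~$g$
satisfies~\eqref{recurrence}, and~$h(n)=g(n)$ for all~$n\ge m$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{sequences}]
Fix~$c\in\{1,\dots,L\}$ and write~$n=c+Lm$. As functions of~$m$, the~$u_j(n)$ lie
in the unique factorization domain~$\Qbar[m][\Gamma^L]$, and by~\eqref{expansion}
they are not all zero. Write
\[
u_j(c+Lm)=g(m)g_j(m),
\]
where the~$g_j$ have no common factor and all the factors are defined over~$\K$.
The sequence
\[
h(m)=\sum_jg_j(m)h_j(c+Lm)
\]
has an algebraic generating function and is integral outside a finite set of
places. For large~$m$, equation~\eqref{expansion} reads
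\begin{equation}\label{factored}
Q(n)^2a(n)=g(m)h(m),
\end{equation}
and both sides are non-zero.

Take~$\mathcal S$ and~$B$ from Lemma~\ref{allplaces}, enlarging~$\mathcal S$ so
that it contains the infinite places and all our data are integral outside it.
For large~$n\notin B$ and~$v\notin\mathcal S$ we
have~$|g(m)|_v\max_j|g_j(m)|_v\le|a(n)|_v$. By~\eqref{factored},
\[
|h(m)|_v\ge|Q(n)|_v^2\max_j|g_j(m)|_v,
\]
and the product formula gives
\[
|h(m)|_{\mathcal S}\le|Q(n)|_{\mathcal S}^2
\prod_{v\notin\mathcal S}\Bigl(\max_j|g_j(m)|_v\Bigr)^{-1}.
\]
A non-zero~$g_j$ has only finitely many prime factors, so it is coprime to some
integer linear combination of~$g_1,\dots,g_r$. The Common Divisor Theorem applied
to this pair shows that the right-hand side is at most~$e^{{\rm o}(m)}$. The
excluded values of~$m$ have upper density at most~$L\delta$, where~$\delta$ is
arbitrary. By Lemma~\ref{criterion}, the series~$\sum h(m)z^m$ is rational.

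This holds for each~$c$, so~\eqref{factored} shows that~$Q(\vartheta)^2F$ is
rational. A non-zero polynomial in~$\vartheta$ cannot remove a branch point
in~$\Qbar^\times$, as one sees from the least non-integral exponent in the
Puiseux expansion. Hence~$F$ has no such branch point, and is a rational function
of a root of~$z$. Being a power series in~$z$, it is rational.
\qed\end{proof}

A final example shows that the power in Theorem~\ref{general}(d) is needed, even
for solenoids.

\begin{example}
In~\eqref{formula} take~$\K_1=\K_2=\mathbb Q$,~$\xi_1=2$ and~$\xi_2=-2$. Let~$T$
consist of the odd primes modulo which~$2$ has even order, regarded as places
of~$\K_1$, and the remaining odd primes, regarded as places of~$\K_2$. If~$n$ is
odd, then no prime of the first kind divides~$2^n-1$ and no prime of the second
kind divides~$2^n+1$, so~$f_T(n)=1$. If~$n$ is even, then~$f_T(n)=2^n-1$. The
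corresponding automorphism of a two-dimensional solenoid has
\[
\zeta_\theta(z)^2=\frac{1+z}{1-z}\cdot\frac{1-z^2}{1-4z^2}
=\frac{(1+z)^2}{1-4z^2},
\]
which is not the square of a rational function.
\end{example}

\end{document}
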